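\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Clifford's theorem for zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the optimal bound on the dimension of a family of rationally equivalent effective zero-cycles through very general points of a projective variety, in every dimension and characteristic. A refinement in terms of gonality gives a sharp bound for smooth hypersurfaces of large degree.
\end{abstract}

\maketitle

\section{Introduction}

The problem of determining how far an effective zero-cycle can move in its rational equivalence class goes back to Severi. Mumford \cite{Mumford68} showed that on a complex surface with $p_g>0$ a cycle of degree $k$ moves in at most $k$ dimensions. In higher dimension there are results for a very general point of the symmetric power \cite{Roitman72} and for abelian varieties \cite{Voisin18}, but to our knowledge no sharp analogue of Mumford's bound was known. Our goal is to prove one and to describe the cases of equality.

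Let $X$ be a smooth projective variety. All Chow groups have rational coefficients. A \emph{series of degree $k$} is an irreducible closed subvariety of the symmetric power $X^{(k)}$ whose points all have the same class in $\CH_0(X)$. The \emph{level} of $X$ is the least dimension of a closed subset $W\subset X$ such that $\CH_0(W)\to\CH_0(X)$ is surjective. For example, a complex $n$-fold with $p_g>0$ has level $n$.

\begin{theorem}\label{theo:clifford}
Let $X$ be a smooth projective variety of dimension $n$ and level $j\geq 2$ over an uncountable algebraically closed field of any characteristic. There is a countable union $\Sigma$ of proper closed subsets of $X$ with the following property. If a series $Z$ of degree $k$ contains a cycle supported outside $\Sigma$, then
$$\dim Z\leq \Bigl(n-\frac{j}{2}\Bigr)k.$$
When $j\geq 3$, equality holds if and only if $k$ is even and $Z$ is a sum of $k/2$ series of degree $2$ and dimension $2n-j$.
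\end{theorem}

Thus when $j=n$ such a series has at most half the dimension of $X^{(k)}$. For $n\geq 3$ the extremal series are sums of series of degree two, as in Clifford's theorem for curves. Double covers of $\mathbb{P}^j$, multiplied by $\mathbb{P}^{n-j}$, show that the bound is optimal for all $n$ and $j$.

The hypothesis concerns the points of the cycle one at a time, and the cycle itself may be very special. It cannot be dropped, since the exceptional divisor of the blow-up of a point carries a series of dimension $(n-1)k$.

Mumford's proof rests on the vanishing of the forms $\sum_i\pr_i^*\omega$ along a series. For an $n$-form $\omega$ this vanishing holds on every product of hyperplanes in the tangent spaces, so by itself it cannot give a bound below $(n-1)k$. Our main step (Proposition \ref{prop:block}) uses no differential forms. It spends the parameters of a large series to place most of the points on fixed linear sections while one point continues to move. This leaves a short relation among the remaining points, and very general points satisfy no such relation.

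Voisin introduced the idea of moving the points of a series onto ample divisors in her work on K3 surfaces \cite[Theorem 2.1]{Voisin15}; see also \cite{Lin16}. Hyperplane conditions at several marked points are used in a similar way for families of curves in \cite[Lemma 2.1]{JLR25}. To decide which conditions can be imposed together we rely on \cite{CCLMZ20}.

\subsection{Gonality}
Clifford's theorem can be strengthened on curves of large gonality, and the same is true of Theorem \ref{theo:clifford}. Say that an irreducible closed subset $V\subset X^b$ is \emph{supported in dimension $w$} if there is a closed subset $W\subset X$ of dimension at most $w$ such that $x_1+\dots+x_b$ lies in the image of $\CH_0(W)$ for every $(x_1,\dots,x_b)\in V$. If $X$ has level $j\geq 1$, define its \emph{Chow gonality} $\gamma$ to be the least $b$ for which some $V\subset X^b$ with $\pr_1(V)=X$ is supported in dimension $j-1$. The fibers of a finite map to $\mathbb{P}^n$ show that $\gamma$ is finite, and $\gamma\geq 2$ by the definition of $j$. For a curve of level $1$ it is the usual gonality.

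The \emph{monodromy group} of a series $Z$ is the stabilizer in $\mathfrak{S}_k$ of an irreducible component of the preimage of $Z$ in $X^k$.

\begin{theorem}\label{theo:gonality}
Let $X$ be a smooth projective variety of dimension $n$, level $j\geq 1$ and Chow gonality $\gamma$ over an uncountable algebraically closed field. There is a countable union $\Sigma$ of proper closed subsets of $X$ such that every series $Z$ of degree $k$ containing a cycle supported outside $\Sigma$ satisfies the following.
\begin{enumerate}
\item If $\gamma<j$, then
$$\dim Z\leq (n-j)k+\frac{jk}{\gamma}.$$
Equality holds if and only if $Z$ is a sum of series of degree $\gamma$ and dimension $(n-j)\gamma+j$.
\item If $\gamma\geq j$, or if the monodromy group of $Z$ is primitive, then
$$\dim Z\leq (n-j)k+\max\{0,\,k+j-\gamma\}.$$
\end{enumerate}
\end{theorem}

For every triple $(n,j,\gamma)$ the corresponding bound is attained (Proposition \ref{prop:examples}). Over $\mathbb{C}$ the Chow gonality can be bounded below using the positivity of $K_X$. For hypersurfaces this gives:

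\begin{theorem}\label{theo:hypersurface}
Let $X\subset\mathbb{P}^{n+1}$ be a smooth complex hypersurface of dimension $n\geq 2$ and degree $d\geq 2n$. Let $r(k)$ be the largest dimension of a series of degree $k$ containing a cycle supported outside the set $\Sigma$ of Theorem \ref{theo:gonality}. Then
$$r(k)\leq\max\{0,\,k+2n-d\}.$$
Equality holds for $k=d$, and $r(k)=k+O(1)$ as $k\to\infty$.
\end{theorem}

For abelian varieties, Voisin proved the stronger statement that every series has dimension at most $k-1$, using forms of all degrees \cite[Theorem 0.4]{Voisin18}. The classes which move in large series on K3 and abelian surfaces are studied in \cite{Voisin15, MPP26}.

\section{Cutting series: short relations among points}

This section proves Theorems \ref{theo:clifford} and \ref{theo:gonality}. We keep the notation of Theorem \ref{theo:gonality}, fix an embedding $X\subset\mathbb{P}^N$, and set
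$$a=n-j+1.$$
For an irreducible closed subset $Z\subset X^k$ and $I\subset\{1,\dots,k\}$, we write $\pr_I$ for the projection to the factors in $I$ and put $h(I)=\dim\pr_I(Z)$.

We will use two standard facts. First, an irreducible variety over an uncountable algebraically closed field is not a countable union of proper closed subsets. Second, for rational numbers $m_1,\dots,m_r$, the set
\begin{equation}\label{eq:relation}
\Bigl\{(x_1,\dots,x_r)\in X^r \Bigm| \sum m_ix_i=0\text{ in }\CH_0(X)\Bigr\}
\end{equation}
is a countable union of closed subsets \cite{Mumford68}, \cite[Lemma 10.7]{Voisin03}. This holds in any characteristic: rational equivalences are parametrized by countably many varieties, and they are preserved by specialization \cite[Section 20.3]{Fulton98}. We fix such a decomposition of \eqref{eq:relation} for every $r$ and $m$.

We begin by constructing $\Sigma$.

\begin{lemma}\label{lem:spread}
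There is a countable union $\Sigma$ of proper closed subsets of $X$ with the following property. Let $V\subset X^b$ be irreducible and closed, and put $Y=\pr_1(V)$. If $V$ is supported in dimension $\dim Y-a$ and $Y\not\subset\Sigma$, then $b\geq\gamma$.
\end{lemma}

\begin{proof}
Suppose that $b<\gamma$ and that $V$ is supported on a closed set $W$ of dimension at most $y-a$, where $y=\dim Y$. Each point of $V$ satisfies a relation
\begin{equation}\label{eq:witness}
x_1+\dots+x_b=m_1w_1+\dots+m_rw_r
\end{equation}
in $\CH_0(X)$, with $m_l\in\mathbb{Q}$ and $w_l\in W$. By countability we can choose $r$, $m$ and one of the fixed closed sets $R\subset X^{b+r}$ on which \eqref{eq:witness} holds so that $R\cap(V\times W^r)$ surjects onto $V$. Let $\Gamma$ be a component of this intersection which surjects onto $V$. Then $\pr_1(\Gamma)=Y$, and
\begin{equation}\label{eq:dims}
\dim\pr_1(\Gamma)=y,\qquad \dim\pr_{b+l}(\Gamma)\leq y-a\quad\text{for }1\leq l\leq r.
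\end{equation}

Now let $b<\gamma$, $r$, $m$, $R$ and $y$ vary. After stratifying the Hilbert schemes of the sets $R$, we can arrange all irreducible subvarieties $\Gamma\subset R$ satisfying \eqref{eq:dims} into countably many flat families $\mathcal{G}\subset T\times R$ with integral fibers and with $T$ irreducible and quasi-projective. Define $\Sigma$ to be the union of the closures of the sets $\pr_1(\mathcal{G})\subset X$. It contains every $Y$ as above, so it remains to show that no $\pr_1(\mathcal{G})$ is dense.

Suppose that the $y$-dimensional varieties $\pr_1(\Gamma_t)$, for $t\in T$, cover a dense subset of $X$. Those through a general point form a family of dimension $\dim T+y-n$. If this number is positive, then some component of a general hyperplane section of $T$ still gives a covering family. We may therefore assume that $\dim T=n-y$.

Let $G\subset R$ be the closure of the image of $\mathcal{G}$. Then $\pr_1(G)=X$, while \eqref{eq:dims} gives
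$$\dim\pr_{b+l}(G)\leq (n-y)+(y-a)=j-1.$$
Since \eqref{eq:witness} holds on $R$, the projection of $G$ to $X^b$ is supported in dimension $j-1$. This contradicts $b<\gamma$.
\end{proof}

Next we determine how many linear conditions can be imposed on the coordinates of a subvariety of $X^k$. The input is \cite[Theorem A]{CCLMZ20}. It states that if $Z\subset(\mathbb{P}^N)^k$ is irreducible and $b_1,\dots,b_k$ are non-negative integers with sum $\dim Z$, then
\begin{equation}\label{eq:multidegree}
H_1^{b_1}\cdots H_k^{b_k}\cdot Z>0\quad\Longleftrightarrow\quad \sum_{i\in J}b_i\leq h(J)\text{ for all }J.
\end{equation}
Here $H_i$ is the hyperplane class of the $i^{\text{th}}$ factor. We combine it with the usual greedy argument for polymatroids.

\begin{lemma}\label{lem:cut}
Let $Z\subset X^k$ be irreducible and closed. There are non-negative integers $b_1,\dots,b_k$ and a subset $I\subset\{1,\dots,k\}$ containing $1$ such that:
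\begin{itemize}
\item $b_1=\dim\pr_1(Z)$, and $b_i\leq a$ for $i\geq 2$;
\item $b_i=a$ for $i\notin I$, and $\sum_{i\in I}b_i=h(I)$; and
\item $Z$ meets $L_1\times\dots\times L_k$ for all linear subspaces $L_i\subset\mathbb{P}^N$ of codimension $b_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $h(J)$ is the transcendence degree of the field generated by the coordinates indexed by $J$, the function $h$ is submodular:
$$h(J\cup J')+h(J\cap J')\leq h(J)+h(J').$$
Call $b\in\mathbb{Z}_{\geq 0}^k$ independent if $\sum_{i\in J}b_i\leq h(J)$ for all $J$, and call $J$ tight for $b$ if equality holds. By submodularity, a union of tight sets is tight.

The vector $(h(\{1\}),0,\dots,0)$ is independent. Increase its entries to obtain a vector $b$ which is maximal among the independent vectors with $b_i\leq a$ for $i\geq 2$. Let $I$ be the union of the tight sets. Then $I$ is tight and contains $1$. If $i\notin I$, then increasing $b_i$ by one preserves independence, so maximality forces $b_i=a$. This proves the first two assertions.

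Continue to increase the entries, now without the bound $a$, until reaching a maximal independent vector $b'$. Every index lies in a tight set for $b'$, so $\sum b_i'=\dim Z$. By \eqref{eq:multidegree}, $Z$ meets every product of linear subspaces of codimensions $b_i'$. Since $b_i\leq b_i'$, the last assertion follows.
\end{proof}

Together the two lemmas produce a large set of coordinates which depends on few parameters.

\begin{proposition}\label{prop:block}
Let $Z\subset X^k$ be an irreducible closed subset such that no $\pr_i(Z)$ is contained in $\Sigma$. Set $y=\max_i\dim\pr_i(Z)$. Suppose that $y\geq a$ and that $Z$ is supported in dimension $y-a$. Then there is a subset $I$ with $|I|\geq\gamma$ and
$$h(I)\leq a|I|+(y-a+1)-\gamma\leq a|I|+j-\gamma.$$
\end{proposition}

\begin{proof}
Put $Y_i=\pr_i(Z)$ and reorder the factors so that $\dim Y_1=y$. Take $b$ and $I$ as in Lemma \ref{lem:cut}, and set
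$$P=\{1\}\cup\{i\geq 2\mid b_i<a\}\subset I.$$
For each $i\notin P$ choose a general linear subspace $L_i$ of codimension $a$, so that $\dim(Y_i\cap L_i)\leq y-a$. Consider
$$Z'=\{x\in Z\mid x_i\in L_i\text{ for all }i\notin P\}.$$
By Lemma \ref{lem:cut}, the closed set $\pr_1(Z')\subset Y_1$ meets every linear subspace of codimension $y$. Hence it equals $Y_1$. Choose a component $Z''$ of $Z'$ which surjects onto $Y_1$, and let $V=\pr_P(Z'')$.

Let $W$ be a closed set of dimension at most $y-a$ on which $Z$ is supported. For $x\in Z''$ we have
$$\sum_{i\in P}x_i=\sum_{i=1}^kx_i-\sum_{i\notin P}x_i,$$
so $V$ is supported on $W\cup\bigcup_{i\notin P}(Y_i\cap L_i)$. This set has dimension at most $y-a$. Since $\pr_1(V)=Y_1\not\subset\Sigma$, Lemma \ref{lem:spread} shows that $|P|\geq\gamma$. Thus $|I|\geq\gamma$, and
$$h(I)=\sum_{i\in I}b_i\leq y+a(|I|-1)-(|P|-1)\leq a|I|+(y-a+1)-\gamma.$$
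Finally, $y\leq n$ gives $y-a+1\leq j$.
\end{proof}

Call an irreducible closed subset $Z\subset X^k$ \emph{admissible} if the class of $x_1+\dots+x_k$ is constant on $Z$ and no $\pr_i(Z)$ is contained in $\Sigma$. The second condition holds exactly when some point of $Z$ has all its coordinates outside $\Sigma$, and then a very general point does. An admissible set is supported in dimension $0$.

Put
$$s=n-j+\frac{j}{\gamma}=a+\frac{j-\gamma}{\gamma}.$$
The following rigidity statement will handle the case of equality.

\begin{lemma}\label{lem:rigid}
If $\gamma<j$, there are only countably many admissible subsets $B\subset X^\gamma$ of dimension $s\gamma$.
\end{lemma}

\begin{proof}
For each such $B$, the irreducible variety $B\times B$ is contained in one of the fixed closed sets $R\subset X^{2\gamma}$ on which $\sum x_i=\sum x_i'$. If the lemma fails, then infinitely many $B$ have the same $R$ and the same Hilbert polynomial. The closure of the corresponding points of the Hilbert scheme then contains an irreducible projective curve $T$ through one of them, say $[B_0]$. Let $\mathcal{B}\to T$ be the universal family. The set-theoretic condition $B_t\times B_t\subset R$ is closed in a flat family, so the class of $\sum x_i$ is constant on every fiber $B_t$.

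Since $B_0$ is integral, so is the general fiber, and $\mathcal{B}$ is irreducible. The general fibers are distinct, so the image $B^+\subset X^\gamma$ of $\mathcal{B}$ has dimension $s\gamma+1$. Choose a curve $D\subset\mathcal{B}$ which surjects onto $T$. Every cycle in $B^+$ is rationally equivalent to one in the image of $D$. Hence $B^+$ is supported on $\bigcup_i\pr_i(D)$, which has dimension at most $1$.

As $B^+$ contains $B_0$, none of its projections to $X$ lies in $\Sigma$. As $\dim B^+>a\gamma$, one of them has dimension at least $a+1$. Thus Proposition \ref{prop:block} applies to $B^+$. The resulting set $I$ must consist of all $\gamma$ indices, so
$$\dim B^+\leq a\gamma+j-\gamma=s\gamma,$$
a contradiction.
\end{proof}

The main theorems now follow by fixing the coordinates in $I$ and inducting on the degree.

\begin{proof}[Proof of Theorem \ref{theo:gonality}:]
Replace the series by a component of its preimage in $X^k$. This is an admissible set of the same dimension, which we again call $Z$. We argue by induction on $k$, the case $k=0$ being trivial.

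Let $y=\max_i\dim\pr_i(Z)$. If $y<a$, then $\dim Z\leq(n-j)k$. Both bounds hold in this case, and the first is strict. We may therefore assume that $y\geq a$ and take $I$ as in Proposition \ref{prop:block}.

Let $z\in Z$ be any point whose coordinates lie outside $\Sigma$. Let $F_z$ be a component through $z$ of the fiber of $\pr_I|_Z$, regarded as a subset of $X^{k-|I|}$. Then $F_z$ is admissible, and
\begin{equation}\label{eq:induction}
\dim Z\leq h(I)+\dim F_z\leq a|I|+j-\gamma+\dim F_z.
\end{equation}

Suppose first that $\gamma<j$. Since $|I|\geq\gamma$, we have $a|I|+j-\gamma\leq s|I|$, with equality only when $|I|=\gamma$. By induction $\dim F_z\leq s(k-|I|)$. Thus \eqref{eq:induction} gives $\dim Z\leq sk$, which is the bound in (1).

Assume that $\dim Z=sk$. Then $|I|=\gamma$ and $\dim F_z=s(k-\gamma)$. We claim that, up to the order of the factors, $Z$ is a product of admissible subsets of $X^\gamma$ of dimension $s\gamma$. This is clear if $k=\gamma$. Otherwise $F_z$ is such a product by induction. So there are a set $J$ of $\gamma$ indices and an admissible $B\subset X^\gamma$ of dimension $s\gamma$ with $\pr_J(z)\in B$. This applies to a very general $z\in Z$, and by Lemma \ref{lem:rigid} there are only countably many pairs $(J,B)$. Hence $\pr_J(Z)\subset B$ for a single pair.

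It follows that the class of $\sum_{i\in J}x_i$ is constant on $Z$, so the projection $Z_1$ of $Z$ to the other factors is admissible. Since $Z\subset B\times Z_1$ and $\dim Z_1\leq s(k-\gamma)$, we get $Z=B\times Z_1$ and $\dim Z_1=s(k-\gamma)$. The claim follows by induction. Conversely, addition of effective cycles is a finite morphism, so a sum of series of degree $\gamma$ and dimension $s\gamma$ attains the bound. This proves (1).

Suppose next that $\gamma\geq j$. By induction $\dim F_z\leq a(k-|I|)$, so \eqref{eq:induction} gives
$$\dim Z\leq ak+j-\gamma=(n-j)k+(k+j-\gamma).$$

Finally, suppose that the stabilizer $G\subset\mathfrak{S}_k$ of $Z$ is primitive. We use the standard uncrossing argument for the $G$-invariant submodular function $f(J)=h(J)-a|J|$. Let $\mu$ be its minimum on non-empty sets, and let $J_0$ be a minimal non-empty set with $f(J_0)=\mu$. By transitivity $f(\{i\})=y-a$ for every $i$, whereas
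$$\mu\leq f(I)\leq y-a+1-\gamma<y-a.$$
Thus $|J_0|\geq 2$. If $g\in G$ and $gJ_0$ meets $J_0$, then
$$f(J_0\cap gJ_0)+f(J_0\cup gJ_0)\leq 2\mu.$$
Hence $f(J_0\cap gJ_0)=\mu$, and minimality gives $gJ_0=J_0$. So $J_0$ is a block for $G$, and by primitivity it contains every index. We conclude that $\dim Z=ak+\mu\leq ak+j-\gamma$, which completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:clifford}:]
Since $\gamma\geq 2$ and $j\geq 2$, Theorem \ref{theo:gonality} gives
$$\dim Z\leq (n-j)k+\max\Bigl\{1,\frac{j}{\gamma}\Bigr\}k\leq\Bigl(n-\frac{j}{2}\Bigr)k.$$
If $j\geq 3$, equality forces $\gamma=2<j$. The description of the extremal series is then that of Theorem \ref{theo:gonality}(1).
\end{proof}

\section{Canonical forms: hypersurfaces and sharp examples}

In this section the ground field is $\mathbb{C}$. We use the following form of the Mumford--Roitman theorem \cite[Proposition 10.24]{Voisin03}. If $V\subset X^b$ is supported in dimension $w$ and $\omega$ is a holomorphic form on $X$ of degree greater than $w$, then $\sum_i\pr_i^*\omega$ vanishes on the smooth locus of $V$. The next lemma is the Cayley--Bacharach argument used for the covering gonality in \cite{BDELU17}.

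\begin{lemma}\label{lem:forms}
Let $X$ be a smooth complex projective variety of dimension $n\geq 1$, and let $r\geq 1$. Suppose that any $r$ distinct points of some dense open subset $U\subset X$ impose independent conditions on $H^0(X,K_X)$. Then $X$ has level $n$ and Chow gonality at least $r+1$.
\end{lemma}

\begin{proof}
Suppose that $V\subset X^b$ is supported in dimension $n-1$, with $b\leq r$ and $\pr_1(V)=X$. We derive a contradiction. The case $b=1$ shows that the level is $n$, and the general case then bounds the Chow gonality.

Let $x$ be a general point of $V$. If $\pr_i|_V$ is not dominant, it pulls back every $n$-form to zero. If it is dominant, then $x_i\in U$, and $x_i=x_1$ only when $\pr_i=\pr_1$ on all of $V$. Choose $\omega\in H^0(X,K_X)$ which is non-zero at $x_1$ and vanishes at the other points $x_i\in U$. At $x$ the form $\sum_i\pr_i^*\omega$ is a positive multiple of $\pr_1^*\omega$. This is non-zero by generic smoothness, contrary to the Mumford--Roitman theorem.
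\end{proof}

\begin{proposition}\label{prop:examples}
For all integers $1\leq j\leq n$ and $c\geq 2$ there is a smooth complex projective variety $X$ of dimension $n$, level $j$ and Chow gonality $c$ with the following property. For every multiple $k$ of $c$, there is a series of degree $k$ and dimension $(n-j)k+jk/c$ containing a cycle supported outside $\Sigma$.
\end{proposition}

\begin{proof}
Fix $m\geq j+c-1$. Let $\pi:Y\to\mathbb{P}^j$ be the cyclic cover $t^c=F(u)$ branched along a smooth hypersurface of degree $cm$. Then $K_Y=\pi^*\mathcal{O}((c-1)m-j-1)$. Over a standard affine chart, the canonical sections include all polynomials of degree at most $c-2$ in $(u,t)$. These separate any $c-1$ points. By Lemma \ref{lem:forms}, $Y$ has level $j$ and Chow gonality at least $c$.

Set $X=Y\times\mathbb{P}^{n-j}$. The projection to $Y$ is an isomorphism on $\CH_0$, so $X$ has level $j$. Pushing relations forward to $Y$ shows that its Chow gonality is at least $c$. Let $\sigma$ generate the Galois group of $\pi$, and put
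$$B=\bigl\{\bigl((q,p_1),(\sigma q,p_2),\dots,(\sigma^{c-1}q,p_c)\bigr)\bigm| q\in Y,\ p_i\in\mathbb{P}^{n-j}\bigr\}\subset X^c.$$
The fibers of $\pi$ are rationally equivalent, so the class of $\sum x_i$ is constant on $B$. Moreover $B$ surjects onto every factor and has dimension $(n-j)c+j$. Hence the Chow gonality equals $c$, and the image of $B^{k/c}$ in $X^{(k)}$ is the required series.
\end{proof}

Taking $c=2$ gives equality in Theorem \ref{theo:clifford} for every even $k$. Taking $c<j$ gives equality in Theorem \ref{theo:gonality}(1), and taking $k=c\geq j$ gives equality in Theorem \ref{theo:gonality}(2).

\begin{proof}[Proof of Theorem \ref{theo:hypersurface}:]
The sections of $K_X=\mathcal{O}_X(d-n-2)$ separate any $d-n-1$ points. By Lemma \ref{lem:forms} we have $j=n$ and $\gamma\geq d-n\geq n$. The upper bound now follows from Theorem \ref{theo:gonality}(2).

The intersections of $X$ with lines form a series of degree $d$ and dimension $2n$. A very general line misses $\Sigma$, since each of the closed sets making up $\Sigma$ has codimension at least $2$ in $\mathbb{P}^{n+1}$. Thus $r(d)=2n$.

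Finally, choose a smooth irreducible curve $C\subset X$ through a point $p\notin\Sigma$, and let $g$ be its genus. The linear system $|kp|$ on $C$ gives a series on $X$ of dimension at least $k-g$. Hence $k-g\leq r(k)\leq k$ for all $k$.
\end{proof}

\begin{thebibliography}{CCLMZ20}

\bibitem[BDELU17]{BDELU17}
F.~Bastianelli, P.~De~Poi, L.~Ein, R.~Lazarsfeld, and B.~Ullery.
Measures of irrationality for hypersurfaces of large degree.
\emph{Compos. Math.}, 153:2368--2393, 2017.

\bibitem[CCLMZ20]{CCLMZ20}
F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no, and N.~Zhang.
When are multidegrees positive?
\emph{Adv. Math.}, 374:107382, 2020.

\bibitem[Ful98]{Fulton98}
W.~Fulton.
\emph{Intersection theory}.
Springer, second edition, 1998.

\bibitem[JLR25]{JLR25}
E.~Jovinelly, B.~Lehmann, and E.~Riedl.
Optimal bounds in Bend-and-Break.
arXiv preprint, 2025.

\bibitem[Lin16]{Lin16}
H.-Y.~Lin.
On the Chow group of zero-cycles of a generalized Kummer variety.
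\emph{Adv. Math.}, 298, 2016. arXiv:1507.05155.

\bibitem[MPP26]{MPP26}
G.~Mongardi, G.~Pacienza, and L.~Pertusi.
$0$-cycles and sheaves on abelian surfaces.
arXiv:2607.16364, 2026.

\bibitem[Mum68]{Mumford68}
D.~Mumford.
Rational equivalence of $0$-cycles on surfaces.
\emph{J. Math. Kyoto Univ.}, 9:195--204, 1968.

\bibitem[Roi72]{Roitman72}
A.~A.~Roitman.
Rational equivalence of zero-cycles.
\emph{Math. USSR-Sb.}, 18(4):571--588, 1972.

\bibitem[Voi03]{Voisin03}
C.~Voisin.
\emph{Hodge theory and complex algebraic geometry II}.
Cambridge University Press, 2003.

\bibitem[Voi15]{Voisin15}
C.~Voisin.
Rational equivalence of $0$-cycles on $K3$ surfaces and conjectures of Huybrechts and O'Grady.
In \emph{Recent advances in algebraic geometry}. Cambridge University Press, 2015. arXiv:1208.0916.

\bibitem[Voi18]{Voisin18}
C.~Voisin.
Chow rings and gonality of general abelian varieties.
\emph{Ann. H. Lebesgue}, 1, 2018. arXiv:1802.07153.

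\end{thebibliography}

\end{document}
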